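\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\rq{\noindent\textbf{Remark: }}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
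\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Positive action for ALH metrics]{A positive action theorem for asymptotically locally hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the renormalized volume of asymptotically locally hyperbolic four-manifolds with scalar curvature at least $-12$. We prove that on spin manifolds it is bounded below by a constant depending only on a $\mathcal C^{1,\alpha}$ bound, $\alpha>1/2$, for the metric at infinity. No curvature or symmetry condition is imposed on that metric, and the constant does not depend on the topology of the interior. The result follows from a volume inequality for compact manifolds with boundary, which has two sharp leading terms and fails for $\alpha<1/2$. In the Einstein case we obtain an a priori bound for the $L^2$ norm of the Weyl tensor.
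\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Fefferman and Graham \cite{FG}, a guiding problem in asymptotically hyperbolic geometry has been to decide which conformal manifolds bound an Einstein metric. In dimension four there are existence theorems near the round sphere \cite{GL} and, recently, for Yamabe positive classes on $S^3$ \cite{CG,Loren,MWYZ}. Little is known for a general conformal class, where cusps can form \cite{LL}. Einstein metrics are the critical points of the renormalized volume among metrics of constant scalar curvature with fixed conformal infinity (see \cite{DKM}), so one would like to find them by minimization. The first thing to know is whether the infimum is finite. This is the analogue, for a negative cosmological constant, of the positive action conjecture \cite{GHP}, which Schoen and Yau proved for asymptotically flat metrics \cite{SY}. We show that the infimum is finite for every conformal infinity in the class of spin four-manifolds.

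The model case indicates what has to be measured. If $\Sigma$ is the boundary of a compact region $U$ in a Riemannian four-manifold, with mean curvature $H$ and scalar curvature $R^\Sigma$, set
\begin{equation}\label{eq:V}
V(U)=\Vol(U)+\int_\Sigma\Big(\frac23-\frac H3+\frac{R^\Sigma}{6}\Big).
\end{equation}
The boundary terms are those of Balasubramanian and Kraus \cite{BK}. On geodesic balls of radius $r$ in hyperbolic space, each term of \eqref{eq:V} diverges as $r\to\infty$, but the sum tends to $4\pi^2/3$.

We work in the intrinsic setting of Bahuaud and Gicquaud \cite{BG}. Let $(M,g)$ be complete, connected and noncompact. A compact domain $K\subset M$ is an \emph{essential subset} if $Y=\partial K$ is smooth and convex and its outward normal exponential map identifies $Y\times[0,\infty)$ with $M\setminus\mathring K$. There we write $g=dr^2+g_r$, and we put $M_r=\{\operatorname{dist}(\cdot,K)\le r\}$. We call $(M,g,K)$ \emph{asymptotically locally hyperbolic} (ALH) \emph{of order $a$} if the sectional curvature is negative outside $\mathring K$ and
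\[
|\nabla^j(\mathcal R+\mathcal K)|=O(e^{-ar}),\qquad j=0,1,2.
\]
Here $\mathcal R$ is the curvature tensor and $\mathcal K$ is the tensor of constant curvature $1$. The following statement is contained in Theorem 2 of \cite{BG}, its proof, and Theorem 2.2 there. See \cite{Gicquaud,HQS} for related results.

\begin{theorem}[Bahuaud--Gicquaud]\label{thm:BG}
Let $(M,g,K)$ be ALH of order $a\in(1,2)$. Then the shape operator of $\partial M_r$ is $\mathrm{Id}+O(e^{-ar})$. In the coordinates $(y,e^{-r})$, the metric $e^{-2r}g$ extends to a $\mathcal C^{1,a-1}$ metric on $Y\times[0,1]$.
\end{theorem}

We refer to $\lim e^{-2r}g_r$, and to any constant multiple of it, as a \emph{metric at infinity}. When $\dim M=4$, $a>3/2$ and the scalar curvature satisfies $R\ge-12$, we will see that the \emph{renormalized volume}
\[
\RV(M,g,K)=\lim_{r\to\infty}V(M_r)
\]
exists in $(-\infty,+\infty]$. For conformally compact Einstein metrics it is the usual renormalized volume \cite{HS,Graham}.

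In dimension three, lower bounds for such quantities have been obtained from inverse mean curvature flow and Ricci flow \cite{BC,DKM}. In higher dimensions, \cite{HJS,DKM} show that stable Einstein metrics are local minima. See also the recent preprint \cite{SCV}. We know of no earlier lower bound in dimension four that is valid for an arbitrary conformal infinity. The difficulty is that a competing metric may be far from hyperbolic arbitrarily close to infinity, while two divergent terms have to be matched exactly. Gromov's bound on the total mean curvature of fill-ins \cite{Gromov}, proved in \cite{Bar,FHH}, controls such terms only up to constant factors.

Fix a closed oriented three-manifold $Y$, a smooth metric $\hat h$ on $Y$, and numbers $\alpha\in(1/2,1)$ and $\Lambda>1$. Let $\cH$ be the set of $\mathcal C^{1,\alpha}$ metrics $h$ on $Y$ with $h>\Lambda^{-1}\hat h$ and $\|h\|_{\mathcal C^{1,\alpha}(\hat h)}<\Lambda$. Every $\mathcal C^{1,\alpha}$ metric belongs to such a set. Our main result is

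\begin{maintheorem}\label{thm:1}
There is a constant $C=C(Y,\hat h,\alpha,\Lambda)$ with the following property. Let $(M,g,K)$ be a spin ALH four-manifold of order $a>1+\alpha$ that has a metric at infinity in $\cH$. If $R\ge-12$, then
\[
\RV(M,g,K)\ge-C .
\]
\end{maintheorem}

By Theorem \ref{thm:BG}, this covers every order $a>3/2$. The theorem is the limiting form of an inequality for compact manifolds.

\begin{maintheorem}\label{thm:2}
There is a constant $C=C(Y,\hat h,\alpha,\Lambda)$ with the following property. Let $h\in\cH$ be smooth and let $\rho>0$. Let $(X,g)$ be a compact connected spin four-manifold with boundary $Y$ such that, for some positive function $\omega$ on $Y$,
\[
R\ge-12,\qquad g|_Y=\omega^2h,\qquad \omega H\ge3\rho .
\]
Then
\begin{equation}\label{eq:main}
\Vol(X,g)\ \ge\ \frac{\rho^3}{3}\Vol(Y,h)-\frac\rho6\int_YR_h\,dv_h-C .
\end{equation}
\end{maintheorem}

The two leading terms are sharp for every $h$, and the statement is false for $\alpha<1/2$; see Proposition \ref{prop:sharp}.

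For Einstein metrics we obtain an energy bound that needs no sign condition on the Yamabe constant and fewer than two derivatives of the boundary metric.

\begin{maintheorem}\label{thm:3}
Let $g$ be a smoothly conformally compact metric with $\Ric=-3g$ on the interior of a compact connected spin four-manifold $X$. Suppose that its conformal infinity has a smooth representative in $\cH$. Then its Weyl tensor satisfies
\[
\int_X|\mathcal W|^2\,dv_g\le8\pi^2\chi(X)+C(Y,\hat h,\alpha,\Lambda).
\]
\end{maintheorem}

We do not prove that the infimum in Theorem \ref{thm:1} is attained, so the existence problem for Einstein metrics remains open. The method uses both the spin hypothesis and the dimension.

The proof has two parts. First we deform $g$ conformally through a family of boundary value problems of Yamabe type. The derivative of the volume along this family is a quasi-local mass, in the spirit of \cite{ST}; for related links between mass and volume compare \cite{Reiris,SCV}. We then estimate this mass by Witten's argument \cite{Witten}, in its hyperbolic form with boundary \cite{MinOo,HMR}. Used directly, that argument loses a multiple of the second term of \eqref{eq:main}, because $Y$ has no parallel spinors. The loss disappears if the Dirac operator is twisted by a connection that makes the boundary spinor parallel, a device familiar from scalar curvature comparison \cite{GS} and from the topological twist in supergravity \cite{BRS}. But one then needs a connection of small curvature on an unknown manifold. The new point is to build this connection algebraically out of the untwisted solution. Its curvature is then controlled by the energy term in Witten's identity and can be absorbed.

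Section \ref{sec:background} introduces the conformal action and the spinor identities. In Section \ref{sec:dirac} we construct the connection and prove Theorems \ref{thm:1} and \ref{thm:2}; computations on model collars are collected in an appendix to that section. Section \ref{sec:einstein} contains the proof of Theorem \ref{thm:3}.

\section{Background and Notation}\label{sec:background}

Throughout, $X$ is a compact connected spin four-manifold with boundary $Y$ and outward unit normal $\nu$. The mean curvature is the trace of $\nabla\nu$, and $\Delta=\dv\nabla$. Latin indices run from $0$ to $3$ and Greek indices from $1$ to $3$. Along $Y$ we take $e_0=\nu$.

We fix $\beta\in(0,2\alpha-1)$. Unless stated otherwise, the constants in $C$, $\lesssim$ and $O(\cdot)$ depend only on $Y,\hat h,\alpha,\Lambda,\beta$. In particular they never depend on $X$ or its metric.

For smooth $h\in\cH$, let $h_s$, $0\le s\le s_0$, be its regularization at scale $s$, defined with a partition of unity and an even convolution kernel in fixed charts. This is a smooth family with $h_0=h$, and
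\begin{equation}\label{eq:moll}
h_s\ge C^{-1}\hat h,\qquad |\nabla_{\hat h}^jh_s|\le C_j(1+s^{1+\alpha-j})\quad(j\ge0),\qquad |\partial_sh_s|\lesssim s^\alpha .
\end{equation}
We call a metric \emph{$\eps$-regular} if it satisfies the first two estimates with $s=\eps$. Thus $h_s$ is $\eps$-regular for all $\eps\le s$. The total scalar curvature of all these metrics is $O(1)$, since after an integration by parts it involves only first derivatives.

\subsection{The conformal action}

Let $h$ be a smooth metric on $Y$, and let $\fc$ be a smooth conformal class on $X$ inducing $[h]$. Choose $\gbar\in\fc$ with $\gbar|_Y=h$, and set
\[
\cI_\rho(\omega)=-\int_X\big(6|\nabla\omega|^2+\overline R\omega^2+6\omega^4\big)dv_{\gbar}+2\int_Y(3\rho-\overline H)\omega^2dv_h .
\]
If $g=\omega^2\gbar$, the transformation laws for $R$ and $H$ give
\begin{equation}\label{eq:cov}
\cI_\rho(\omega w)=-\int_X\big(6|\nabla w|^2+Rw^2+6w^4\big)dv_g+2\int_Y\Big(\frac{3\rho}{\omega}-H\Big)w^2\,dA_g .
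\end{equation}
Hence the following quantities depend only on $\rho$, $\fc$ and $h$:
\[
\cF(\rho)=\sup_{H^1(X)}\cI_\rho\ \ge0,\qquad
\cF_0(\rho)=2\rho^3\Vol(Y,h)-\rho\int_YR_h\,dv_h,\qquad
\cG=\cF-\cF_0 .
\]
We write $\cG(\rho;\fc,h)$ when the dependence matters.

\begin{lemma}\label{lem:action}
The function $\cF$ is finite, convex and nondecreasing, and it is positive for large $\rho$. If $\cF(\rho)>0$, the supremum is attained at a smooth function $\omega_\rho>0$, and $g=\omega_\rho^2\gbar$ satisfies
\[
R=-12,\qquad H=3\rho/\omega_\rho,\qquad \cF(\rho)=6\Vol(X,g).
\]
Moreover $\cF'(\rho)=6\int_Y\omega_\rho^2dv_h$ wherever $\cF$ is positive and differentiable. If $\cF$ has a largest zero $\rho_*$, then $\int_Y\omega_\rho^2dv_h\to0$ as $\rho\downarrow\rho_*$.
\end{lemma}

\begin{proof}
By the trace inequality, $-\cI_\rho$ is coercive and weakly lower semicontinuous on $H^1$, so it has a nonnegative minimizer. This function solves
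\[
-6\Delta\omega+\overline R\omega=-12\omega^3,\qquad 3\partial_\nu\omega+\overline H\omega=3\rho\omega .
\]
It is a subsolution of a linear Robin problem, hence bounded, hence smooth. It is positive unless it vanishes identically. Testing the equation with $\omega$ gives $\cF=6\int\omega^4$.

The function $\cF$ is a supremum of nondecreasing affine functions of $\rho$, and $\cI_\rho(1)>0$ for large $\rho$. This gives the statements about $\cF$ and $\cF'$. As $\rho\downarrow\rho_*$ we have $\omega_\rho\to0$ in $L^4$. The tested equation and the trace inequality then give $\omega_\rho\to0$ in $H^1(X)$, and so in $L^2(Y)$.
\end{proof}

\subsection{The Dirac system}

Let $S$ be the complex spinor bundle of $(X,g)$. We normalize Clifford multiplication so that vectors act as \emph{Hermitian} endomorphisms with $v\cdot v=|v|^2$. The endomorphism $\tau=ie_0e_1e_2e_3$ is parallel and skew-Hermitian, anticommutes with vectors, and has square $-1$.

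Let $A$ be a one-form with values in $\mathfrak u(m)$, with curvature $\Omega=dA+A\wedge A$. On $S\otimes\bC^m$ we put
\[
\nabla^A=\nabla+A,\qquad D^A=\sum e_k\nabla^A_k,\qquad \hn^A_k=\nabla^A_k-\tfrac12e_k,\qquad \hD^A=D^A-2 ,
\]
and we omit $A$ when it is zero. We also write
\[
A\cdot{}=\sum_k e_kA_k,\qquad \Omega\cdot{}=\sum_{k<l}e_ke_l\Omega_{kl},\qquad
T_j=\sum_{k<l,\ k,l\ne j}e_je_ke_l\Omega_{kl}.
\]
The last two are Hermitian. The Lichnerowicz formula reads $(D^A)^2=\Delta^A-R/4+\Omega\cdot{}$.

Along $Y$, let $S^\pm$ be the $\pm1$ eigenbundles of $\nu$. They are preserved by the intrinsic spin connection $\nabla_\mu+\frac12\nu\cdot(\nabla_\mu\nu)$ of $Y$. Given a metric $\gamma$ conformal to $g|_Y$, we identify the spinor bundles isometrically and let $\nabla^Y$ be the intrinsic connection of $\gamma$. We set
\[
\cD^A=\sum_\mu\nu\, e_\mu(\nabla^Y_\mu+A_\mu),\qquad \Omega^Y\cdot{}=\sum_{\lambda<\mu}e_\lambda e_\mu\Omega_{\lambda\mu},
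\]
both computed in a $\gamma$-orthonormal frame. The operator $\cD^A$ is formally self-adjoint and exchanges $S^+$ and $S^-$. Its square is $-\Delta^{Y,A}+R_\gamma/4-\Omega^Y\cdot{}$.

\begin{lemma}\label{lem:witten}
Suppose that $R=-12$, $g|_Y=\omega^2\gamma$ and $H=3/\omega$. Let $\psi$ be a smooth section of $S\otimes\bC^m$. Write $\psi|_Y=(\varphi+\chi)/\omega$, with $\varphi$ in $S^+\otimes\bC^m$ and $\chi$ in $S^-\otimes\bC^m$. Then
\[
\int_X\Big(|\hn^A\psi|^2-|\hD^A\psi|^2+\sum_j\re\la T_j\hn^A_j\psi,\psi\ra\Big)dv_g=\cB(A,\varphi,\chi),
\]
where
\begin{multline*}
\cB(A,\varphi,\chi)=\int_Y\Big(\frac32(\omega-1)|\varphi|^2-\frac32(1+\omega)|\chi|^2-2\re\la\cD^A\varphi,\chi\ra\\
+\frac{\la\Omega^Y\cdot\varphi,\varphi\ra-\la\Omega^Y\cdot\chi,\chi\ra}{2\omega}\Big)dv_\gamma .
\end{multline*}
\end{lemma}

\begin{proof}
Define vector fields by
\[
U_k=\re\la\nabla^A_k\psi-e_kD^A\psi,\psi\ra,\qquad J_k=\la e_k\psi,\psi\ra,\qquad Z_k=\la T_k\psi,\psi\ra .
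\]
We have $\dv J=2\re\la D^A\psi,\psi\ra$. The Lichnerowicz formula with $R=-12$ then gives
\[
\dv\big(U+\tfrac32J\big)=|\hn^A\psi|^2-|\hD^A\psi|^2-\la\Omega\cdot\psi,\psi\ra .
\]
The Bianchi identity says that $\sum_j\nabla^A_jT_j=0$, and $\sum_jT_je_j=2\,\Omega\cdot{}$. Therefore
\[
\tfrac12\dv Z=\la\Omega\cdot\psi,\psi\ra+\sum_j\re\la T_j\hn^A_j\psi,\psi\ra .
\]
We add the two identities and integrate. With boundary operators computed for $g|_Y$,
\[
U_0=-\re\la\cD^A\psi,\psi\ra-\tfrac H2|\psi|^2,\qquad J_0=|\psi^+|^2-|\psi^-|^2,\qquad Z_0=\la\nu\,\Omega^Y\cdot\psi,\psi\ra .
\]
Finally we pass from $\omega^2\gamma$ to $\gamma$. The operator $\cD^A$ becomes $\omega^{-2}\cD^A\omega$, the term $\Omega^Y\cdot{}$ is multiplied by $\omega^{-2}$, and $dA_g=\omega^3dv_\gamma$.
\end{proof}

\begin{lemma}\label{lem:solve}
For each smooth section $\sigma$ of $S^+\otimes\bC^m$ over $Y$, there is a unique smooth $\Psi$ with $\hD\Psi=0$ and $\Psi^+=\sigma$. It satisfies $4\int_X|\Psi|^2\le\int_Y|\sigma|^2$.
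\end{lemma}

\begin{proof}
Prescribing $\Psi^+$ is a local elliptic boundary condition \cite{HMR2,BB}. If $D\Psi=\pm2\Psi$, then $\dv J=\pm4|\Psi|^2$, and so
\[
\pm4\int_X|\Psi|^2=\int_Y\big(|\Psi^+|^2-|\Psi^-|^2\big).
\]
The upper sign gives the estimate and uniqueness. The adjoint problem is $D\Psi=-2\Psi$ with $\Psi^-=0$, and the lower sign shows that it has only the zero solution.
\end{proof}

\section{Analysis of the Dirac system}\label{sec:dirac}

Most of this section is devoted to the following estimate for the derivative of $\cF$.

\begin{prop}\label{prop:main}
There is $\eps_0>0$ with the following property. Let $\eps\le\eps_0$ and let $h$ be $\eps$-regular. Suppose that $\fc$ contains a metric equal to $dt^2+h$ on a collar $[0,\eps/8]\times Y$. If $\cF(1/\eps)>0$, then
\[
6\int_Y\omega_{1/\eps}^2\,dv_h\ \ge\ \cF_0'(1/\eps)-C\eps^{1+\beta}.
\]
\end{prop}

We multiply the reference metric by $\eps^{-2}$, so that it equals $dt^2+\gamma$ on $[0,1/8]\times Y$, with $\gamma=\eps^{-2}h$. The metric $\gamma$ has uniformly bounded geometry to all orders, and its volume is comparable to $\eps^{-3}$. The metric of Lemma \ref{lem:action} is now $g=\omega^2\gbar$ with $\omega=\eps\,\omega_{1/\eps}$, and it has $R=-12$ and $H=3/\omega$. We must prove that
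\begin{equation}\label{eq:goal}
\int_Y\Big(\omega^2-1+\frac{R_\gamma}{6}\Big)dv_\gamma\ge-C\eps^\beta .
\end{equation}
Since $\int R_\gamma dv_\gamma=O(\eps^{-1})$, we may assume that
\begin{equation}\label{eq:wlog}
\int_Y\big(2(\omega-1)+(\omega-1)^2\big)dv_\gamma=\int_Y(\omega^2-1)\,dv_\gamma\le C\eps^{-1}.
\end{equation}
We put $\delta=\eps^\alpha$, so that $\delta\ge\eps$.

\medskip\noindent\textbf{Caution:} until \eqref{eq:goal} is proved, norms, derivatives and integrals on $X$ refer to $g$, while those on $Y$ refer to $\gamma$, unless indicated.\medskip

\subsection{The boundary data}

Every spin structure on $Y$ is induced by a global frame, and there are finitely many of them. Fix one frame for each, and let $(e_\mu)$ be the $\gamma$-orthonormalization of the one that corresponds to $X$. Its lift trivializes $S|_Y$, and in this trivialization $\nu$, $e_\mu$ and $\tau$ are constant matrices. Let $\phi_1,\phi_2$ be a constant orthonormal basis of $S^+$, and write $\nabla^Y\phi_i=\sum_l\Gamma_{li}\phi_l$.

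Fix an embedding $z:Y\to\bR^7$ and let $f=(1,z)/\sqrt{1+|z|^2}$. Take $\bC^m=\bC^2\otimes\bC^8$, let $w_1,w_2$ be the standard basis of $\bC^2$, and set
\[
\varphi=\frac1{\sqrt2}\sum_i\phi_i\otimes w_i\otimes f,\qquad
A^0=-\Gamma^{\mathsf T}\otimes1+1\otimes(f\,df^{\mathsf T}-df\,f^{\mathsf T}).
\]
Then $|\varphi|=1$, the form $A^0$ is skew-Hermitian, and $(\nabla^Y+A^0)\varphi=0$. The formula for $(\cD^{A^0})^2$ shows that the curvature $\Omega^0$ of $A^0$ satisfies
\begin{equation}\label{eq:Omega0}
\la(\Omega^0)^Y\cdot\varphi,\varphi\ra=R_\gamma/4 .
\end{equation}
Because $h$ is $\eps$-regular, all derivatives of $\varphi$ are bounded, and
\[
|\Gamma|+|\nabla^Y\varphi|+|A^0|\lesssim\eps,\qquad|\nabla A^0|\lesssim\eps\delta .
\]
Let $\Psi$ be the solution of the \emph{untwisted} problem $\hD\Psi=0$, $\Psi^+=\varphi/\omega$, and write $\Psi^-=\chi/\omega$. The next lemma is the only place where the collar is used.

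\begin{lemma}\label{lem:rough}
We have $\omega\le C$ and $|\nabla\omega|\le C\omega$ on $Y$. The function
\[
b=\eps+|\omega-1|+|\nabla\omega|+|\chi|+\omega|\nabla^Y\chi|
\]
satisfies $\delta^2\int_Yb^2\lesssim\eps^\beta$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:witten} with $A=0$ gives $\cB(0,\varphi,\chi)\ge0$. Since $|\cD\varphi|\lesssim\eps$, this yields
\[
\frac12\int_Y|\chi|^2\le\frac32\int_Y(\omega-1)+C\eps^{-1}.
\]
Combining this with \eqref{eq:wlog}, we obtain
\begin{equation}\label{eq:rough}
\int_Y\big(|\chi|^2+(\omega-1)^2\big)\lesssim\eps^{-1}.
\end{equation}

We now work in the collar with the metric $\gbar=dt^2+\gamma$. There $\Delta\omega=2\omega^3+R_\gamma\omega/6$, and $\partial_t\omega=-\omega$ at $t=0$. On the half-ball of radius $1/8$ about a point $y\in Y$, consider
\[
\omega_*=\frac{e^{-2t}}{8^{-2}-t^2-d_\gamma(y,\cdot)^2}.
\]
At $t=0$ we have $\partial_t\log(\omega/\omega_*)=1$, so $\omega/\omega_*$ attains its maximum at an interior point. At that point $2\omega^2-C\le\Delta\omega_*/\omega_*\lesssim\omega_*^2$. Hence $\omega\lesssim\omega_*$ on the half-ball, and $\omega\le C$ for $t\le1/10$. The Harnack inequality and Schauder estimates now give $|\nabla^j\omega|\le C_j\omega$ for $t\le1/16$ and every $j$.

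By conformal covariance, $\overline\Psi=\omega^{3/2}\Psi$ solves $D_{\gbar}\overline\Psi=2\omega\overline\Psi$ with $\overline\Psi{}^+=\omega^{1/2}\varphi$. Also $\omega\chi=\omega^{1/2}\overline\Psi{}^-$. Let $B'\subset B$ be concentric half-balls of radii $1/32$ and $1/16$. The values of $\omega$ on $B$ are comparable to each other, so elliptic boundary estimates give, for every integer $p\ge1$,
\[
\|\omega\chi\|^2_{H^p(B'\cap Y)}\le C_p\Big(1+\int_B\omega|\overline\Psi|^2dv_{\gbar}\Big)=C_p\Big(1+\int_B|\Psi|^2dv_g\Big).
\]
By Lemma \ref{lem:solve}, $\int_X|\Psi|^2dv_g\lesssim\eps^{-3}$. Summing over a cover with bounded overlap, we find that $\omega\chi$ and $\omega-1$ have squared $H^p(Y)$ norms at most $C_p\eps^{-3}$. Interpolation with \eqref{eq:rough} gives $\int_Yb^2\le C_p\eps^{-1-2/p}$. We choose $p$ with $2\alpha-1-2/p\ge\beta$.
\end{proof}

\subsection{A connection built from the spinor}

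Regard $\Psi$ as an $m$-tuple of spinors. For an endomorphism $T$ of $S$, let $[T]$ denote the $m\times m$ matrix with entries $\la T\Psi_p,\Psi_q\ra$. Set
\[
u=|\Psi|^2,\qquad J_k=\la e_k\Psi,\Psi\ra,\qquad P=[1]/u .
\]
The matrix $P$ will serve to locate a point of $Y$, and the Hermitian matrices $[\tau e_k]$ will serve as a coframe.

If $\Psi$ is replaced by $\varphi(y)$, these matrices become
\[
P_y=\tfrac12\,1\otimes ff^{\mathsf T},\qquad K_\mu(y)=\tfrac12\,\sigma_\mu\otimes ff^{\mathsf T},
\]
where the $\sigma_\mu$ are constant anticommuting Hermitian involutions of $\bC^2$. Thus $y\mapsto P_y$ is an embedding, and the $K_\mu(y)$ are orthogonal and of constant length. None of these depends on $h$ or $\eps$. Define a linear map from Hermitian matrices to $\mathfrak u(m)$ by
\[
L_{P_y}(K)=\sum_\mu\frac{\la K,K_\mu(y)\ra}{|K_\mu(y)|^2}\,A^0(e_\mu).
\]
Using a fixed tubular neighbourhood of the embedding and a cutoff, we extend it to a smooth family $L_P$ defined for all Hermitian $P$. It satisfies
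\begin{equation}\label{eq:L}
L_{P_y}(K_\mu(y))=A^0(e_\mu),\qquad|L_P|\lesssim\eps,\qquad|\partial_PL_P|\lesssim\delta .
\end{equation}

Let $N\ge1$ be a constant to be chosen, and put $u_0=N\delta$. Constants are independent of $N$ unless they are written $C_N$. Fix a smooth function $\eta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We define a smooth connection and a smooth spinor on all of $X$ by
\begin{equation}\label{eq:A}
A_k=\eta\Big(\frac u{u_0}\Big)\,\frac{L_P([\tau e_k])}{u^2},\qquad\psi=\Psi+\frac13A\cdot\Psi .
\end{equation}
The errors will be measured by
\[
Q=u^2-|J|^2+N^2\eps^2,\qquad
\cE=\delta\Big(\frac{Q^{1/2}}{u^2}+\frac{|\hn\Psi|}{u^{3/2}}\Big)\mathbf 1_{\{u\ge u_0\}} .
\]

\begin{lemma}\label{lem:pointwise}
If $N$ is large enough, then on $X$ we have $|\psi|\lesssim u^{1/2}$, and
\begin{gather}
|\Omega|\lesssim\cE,\qquad|\hD^A\psi|\lesssim u^{1/2}\cE,\label{eq:small}\\
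|\hn\Psi|^2\lesssim|\hn^A\psi|^2+N^{-2}\,\frac Qu\,\mathbf 1_{\{u\ge u_0\}} .\label{eq:back}
\end{gather}
\end{lemma}

\begin{proof}
There is nothing to prove where $u<u_0$. Where $u\ge u_0$, set
\[
\xi=J/u,\qquad q=(1-|\xi|^2)^{1/2},\qquad\zeta=q+u^{-1/2}|\hn\Psi| .
\]
Then $|\Psi-\xi\cdot\Psi|^2=uq^2$. If $T$ has bounded norm and is parallel at the point considered, it follows that
\[
\nabla_k[T]=\tfrac12[Te_k+e_kT]+O(u^{1/2}|\hn\Psi|),\qquad[T]=\tfrac12[T\xi+\xi T]+O(uq).
\]
We apply these two rules in turn, in a frame that is parallel at the point. The Clifford relations give
\begin{gather*}
\nabla_k[1]=\xi_k[1]+O(u\zeta),\qquad
\nabla_k[\tau e_l]=\xi_k[\tau e_l]-\xi_l[\tau e_k]+O(u\zeta),\\
\sum_k\xi_k[\tau e_k]=O(uq).
\end{gather*}
In particular $\nabla u=u\xi+O(u\zeta)$ and $|\nabla P|\lesssim\zeta$. Differentiating \eqref{eq:A} and using \eqref{eq:L}, we get
\[
\nabla_kA_l=-(\xi_kA_l+\xi_lA_k)+O\Big(\frac{\delta\zeta}u+\frac{\eps u_0}{u^2}\Big),\qquad
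\sum_k\xi_kA_k=O\Big(\frac{\eps q}u\Big).
\]
The term $\eps u_0/u^2$ accounts for the cutoff. Since $uq\le Q^{1/2}$ and $N\eps\le Q^{1/2}$, both error terms are $O(\cE)$. The main term of $\nabla A$ is symmetric. Moreover $|A|\lesssim\eps/u\le1/N$, so that $|A|^2\lesssim\cE$. Hence
\[
|\Omega|+|dA|+|\dv A|\lesssim\cE,\qquad|\nabla A|\lesssim\eps/u+\cE .
\]

From $\sum_ke_ke_le_k=-2e_l$ we compute
\[
\hD(A\cdot\Psi)=-3A\cdot\Psi+O\big(u^{1/2}(|dA|+|\dv A|)+|A||\hn\Psi|\big).
\]
We insert this in the identity $\hD^A\psi=A\cdot\Psi+\frac13\hD(A\cdot\Psi)+\frac13A\cdot A\cdot\Psi$. The terms $A\cdot\Psi$ cancel, and \eqref{eq:small} follows. Finally,
\[
|\hn^A\psi-\hn\Psi|\lesssim u^{1/2}(|A|+|\nabla A|)+|A||\hn\Psi|\lesssim N^{-1}\big((Q/u)^{1/2}+|\hn\Psi|\big).
\]
For large $N$ this gives \eqref{eq:back}.
\end{proof}

We next bound the integrated error by a Hardy inequality. It needs no information about the interior of $X$.

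\begin{lemma}\label{lem:hardy}
Let $E=\int_X|\hn^A\psi|^2$. If $N$ is large enough, then
\[
\int_Xu\,\cE^2\le CN^{-2}E+C_N\eps^\beta .
\]
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ with $2\alpha-1-\theta\alpha\ge\beta$. Put $v=u+u_0$, so that $Q^{1/2}\le v$, and define
\[
I_1=\delta^2u_0^{-\theta}\int_XQ\,u\,v^{\theta-4},\qquad I_2=\delta^2u_0^{-\theta}\int_Xv^{\theta-2}|\hn\Psi|^2 .
\]
We have $v\le2u$ on $\{u\ge u_0\}$, and so $\int u\cE^2\lesssim I_1+I_2$. For the same reason, \eqref{eq:back} gives
\begin{equation}\label{eq:I2}
I_2\lesssim N^{-2}(E+I_1).
\end{equation}

The Dirac equation and the definition of $\hn$ give
\[
\dv J=4u,\qquad\nabla_ku=J_k+2\re\la\hn_k\Psi,\Psi\ra,\qquad\nabla_kQ=4\re\la\hn_k\Psi,\,u\Psi-J\cdot\Psi\ra .
\]
Also $|J|\le u$ and $|u\Psi-J\cdot\Psi|^2\le uQ$. It follows that
\begin{align*}
\dv\big(Qv^{\theta-4}J\big)&\ge\theta\,Quv^{\theta-4}-12\,(Qu)^{1/2}v^{\theta-3}|\hn\Psi|\\
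&\ge\frac\theta2\,Quv^{\theta-4}-\frac{72}\theta\,v^{\theta-2}|\hn\Psi|^2 .
\end{align*}
On $Y$ we have $u\ge\omega^{-2}\ge C^{-1}$ and $u^2-|J|^2\le4|\Psi^+|^2|\Psi^-|^2\le4u|\chi|^2/\omega^2$. By \eqref{eq:rough}, the flux of $Qv^{\theta-4}J$ through $Y$ is therefore at most
\[
C\int_Y(|\chi|^2+N^2\eps^2)\le C_N\eps^{-1}.
\]
Thus $I_1\le CI_2+C_N\delta^{2-\theta}\eps^{-1}\le CI_2+C_N\eps^\beta$. For large $N$, this and \eqref{eq:I2} prove the lemma.
\end{proof}

Insert \eqref{eq:small} in Lemma \ref{lem:witten}, and write $\psi|_Y=(\varphi'+\chi')/\omega$. We obtain
\[
\cB(A,\varphi',\chi')\ge\frac12E-C\int_Xu\,\cE^2 .
\]
We now fix $N$ so large that Lemma \ref{lem:hardy} gives
\begin{equation}\label{eq:Blower}
\cB(A,\varphi',\chi')\ge-C\eps^\beta .
\end{equation}
We then take $\eps_0$ so small that $u\ge2u_0$ on $Y$.

\subsection{The boundary term}

\begin{lemma}\label{lem:boundary}
We have
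\[
\cB(A,\varphi',\chi')\le\int_Y\Big(\frac32(\omega-1)+\frac34(\omega-1)^2+\frac{R_\gamma}8\Big)+C\delta^2\int_Yb^2 .
\]
\end{lemma}

\begin{proof}
Call a quantity \emph{negligible} if it is bounded in absolute value by
\[
C\int_Y\delta b\,\big(\delta b+|\chi'|+|\omega-1|\big).
\]
The form $\cB$ contains the term $-\frac32\int(1+\omega)|\chi'|^2$. By the Cauchy--Schwarz inequality, it is therefore enough to show that its other terms add up to $\int(\frac32(\omega-1)+R_\gamma/8)$ plus a negligible quantity.

Put $s=1+|\chi|^2$ and $\varsigma=|\chi|^2/s$, so that $\varsigma\le|\chi|$. On $Y$ we have $u=s/\omega^2$. The matrices $[1]$ and $[\tau e_\mu]$ have no cross terms between $\varphi$ and $\chi$, because $1$ and $\tau e_\mu$ commute with $\nu$. The matrix $[\tau\nu]$ has only cross terms.

Let $a_k$ be the components of $A$ in the $g$-orthonormal frame $(\nu,\omega^{-1}e_\mu)$. Each $a_k$ is $\omega^2$ times a function of $\varphi+\chi$ that is homogeneous of degree $-2$. By \eqref{eq:L}, this function is $O(\eps)$ on the unit sphere and its derivative there is $O(\delta)$. Consequently
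\[
|a_k|\lesssim\frac{\eps\omega^2}s,\qquad|a_0|\lesssim\frac{\eps\omega^2|\chi|}s,\qquad|\nabla a_k|\lesssim\frac{\delta\omega b}s .
\]
The pullback of $A$ to $Y$ has components $\omega a_\mu$ in the frame $(e_\mu)$. Since $|P-P_y|\lesssim\varsigma$, \eqref{eq:L} also gives
\begin{equation}\label{eq:AY}
A|_Y=\omega^3A^0+A^1,\qquad|A^1|\lesssim\delta\omega^3\varsigma,\qquad|\Omega^Y|\lesssim\frac{\delta\omega b}s .
\end{equation}
Next,
\[
\varphi'-\varphi=\frac13\Big(\sum_\mu e_\mu a_\mu\chi+a_0\varphi\Big),\qquad
\chi'-\chi=\frac13\Big(\sum_\mu e_\mu a_\mu\varphi-a_0\chi\Big).
\]
Hence
\[
|\varphi'-\varphi|\lesssim\eps\min(1,b),\qquad|\nabla^Y(\varphi'-\varphi)|\lesssim\delta b,\qquad|\chi'-\chi|\lesssim\eps .
\]
By the last estimate, at each point either $|\chi|\lesssim\eps$ or $|\chi|\le2|\chi'|$. In both cases
\begin{equation}\label{eq:varsigma}
\varsigma\lesssim\eps^2+|\chi'|\le\delta b+|\chi'| .
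\end{equation}

We now go through the terms of $\cB$. Replacing $(\omega-1)|\varphi'|^2$ by $\omega-1$ makes a negligible error. Since $\cD^{A^0}\varphi=0$, we have $|\cD^A\varphi'|\lesssim\delta b$, so the term containing $\cD^A$ is negligible. By the last estimate in \eqref{eq:AY} and the bound $|\chi'|\lesssim s^{1/2}$, the curvature term in $\chi'$ is negligible. So is the error made by replacing $\varphi'$ with $\varphi$ in the other curvature term.

For a matrix-valued two-form $F$ on $Y$, write $\Theta(F)=\re\la F\cdot\varphi,\varphi\ra$. Then $|\Theta|\lesssim1$ and $|\nabla\Theta|\lesssim\eps$. In view of \eqref{eq:Omega0}, it remains to see that $\int\Theta(\omega^{-1}\Omega^Y-\Omega^0)$ is negligible. On $Y$,
\[
\omega^{-1}\Omega^Y-\Omega^0=\Big((\omega^2-1)\,dA^0+\frac32\,d(\omega^2-1)\wedge A^0\Big)+\omega^{-1}dA^1+\big(\omega^{-1}A\wedge A-A^0\wedge A^0\big).
\]
After an integration by parts, the first summand contributes $O(\int\eps\delta|\omega-1|)$. In the same way, the second contributes $O(\int(\eps+|\nabla\omega|)\delta\varsigma)$. The third is pointwise $O(\eps^2|\omega-1|+\eps\delta\varsigma)$. By \eqref{eq:varsigma}, all three are negligible.
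\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The first integrand in Lemma \ref{lem:boundary} equals $\frac34(\omega^2-1+R_\gamma/6)$. So \eqref{eq:goal} follows from \eqref{eq:Blower} and Lemmas \ref{lem:rough} and \ref{lem:boundary}.
\end{proof}

We can now prove the first two theorems. The collar required in Proposition \ref{prop:main} is attached by hand at each scale, and Lemma \ref{lem:collar} of the appendix shows that the costs are summable.

\begin{prop}\label{prop:G}
For every smooth $h\in\cH$, every $(X,\fc)$ inducing $[h]$ and every $\rho>0$, we have $\cG(\rho;\fc,h)\ge-C$.
\end{prop}

\begin{proof}
Let $\rho_0\ge\max(1/\eps_0,1/s_0)$ be a large constant. For $\rho\ge\rho_0$, let $\mathfrak g(\rho)$ be the infimum of $\cG(\rho;\fc,h_s)$ over all $s\in[0,1/\rho]$ and all $(X,\fc)$ inducing $[h_s]$. For $\rho\le2\rho_0$ we have $\cG\ge-\cF_0\ge-C$. So it suffices to prove that
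\begin{equation}\label{eq:step}
\mathfrak g(2\rho)\ge\mathfrak g(\rho)-C\rho^{-\beta}\qquad(\rho\ge\rho_0).
\end{equation}

Let $s_1\le1/(2\rho)$ and let $\fc$ induce $[h_{s_1}]$. Put $x_0=1/(4\rho)$ and $x_1=1/(2\rho)$. Choose a smooth function $s:[x_0,x_1]\to[0,1/\rho]$ with
\[
s(x_1)=s_1,\qquad s(x)\ge x_1-x,\qquad|s'|\le20,\qquad s=1/\rho\ \text{ on }[x_0,3/(8\rho)].
\]
We apply Lemma \ref{lem:collar} to the family $h(x)=h_{s(x)}$. By \eqref{eq:moll},
\[
|\partial_xh(x)|\lesssim\rho^{-\alpha},\qquad|\Ric_{h(x)}|\lesssim(x_1-x)^{\alpha-1}.
\]
Since $\alpha>1/2$, the error integral in that lemma is $O(\rho^{1-2\alpha})$. We obtain a conformal class $\fc'$ that has a product collar of width $1/(8\rho)$ over $h_{1/\rho}$, and
\begin{equation}\label{eq:glue}
\cG(4\rho;\fc',h_{1/\rho})\le\cG(2\rho;\fc,h_{s_1})+C\rho^{1-2\alpha}.
\end{equation}

Proposition \ref{prop:main} applies to $(\fc',h_{1/\rho})$ with $\eps=1/\rho'$, for every $\rho'\ge\rho$ such that $\cF(\rho')>0$. If $\rho_0$ is large, it gives $\int\omega_{\rho'}^2\ge1$ for these $\rho'$. By the last assertion of Lemma \ref{lem:action}, $\cF$ then has no zero in $[\rho,\infty)$. Hence $\cG'(\rho')\ge-C\rho^{-1-\beta}$ for almost every $\rho'\in[\rho,4\rho]$. Integrating,
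\[
\cG(4\rho;\fc',h_{1/\rho})\ge\cG(\rho;\fc',h_{1/\rho})-C\rho^{-\beta}\ge\mathfrak g(\rho)-C\rho^{-\beta}.
\]
Together with \eqref{eq:glue}, this proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Extend $\omega$ to a positive function on $X$ and take $\gbar=\omega^{-2}g$. The boundary term in \eqref{eq:cov} is nonpositive, and $-Rw^2-6w^4\le12w^2-6w^4\le6$. Thus $6\Vol(X,g)\ge\cF(\rho)\ge\cF_0(\rho)-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We may lower $a$ so that $1+\alpha<a<2$. Let $\Sigma_r=\partial M_r$, and write its shape operator as $\mathrm{Id}+T$. By Theorem \ref{thm:BG} and the Gauss equation, both $T$ and $\Ric^\Sigma$ are $O(e^{-ar})$, while $\Sigma_r$ has volume $O(e^{3r})$. The first variation formulas and the Gauss equation give
\[
\frac d{dr}V(M_r)=\frac16\int_{\Sigma_r}\Big(R+12+|T|^2-(\tr T)^2+R^\Sigma\tr T-2\la\Ric^\Sigma,T\ra\Big).
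\]
This is the sum of a nonnegative term and an integrable term $O(e^{(3-2a)r})$. So $\RV$ exists in $(-\infty,+\infty]$.

Choose $\rho=ce^r$, with $c$ constant, so that the smooth metrics $h^r=\rho^{-2}g_r$ converge to an element of $\cH$. By Theorem \ref{thm:BG} they converge in $\mathcal C^{1,\alpha}$. Hence $h^r\in\cH$ for large $r$.

Consider $\cF(\rho)$ for $X=M_r$, $\fc=[g]$ and $h=h^r$. In \eqref{eq:cov} we have $\omega=\rho$ on $Y$, and so
\begin{multline*}
\cI_\rho(\omega w)\le6\Vol(M_r)+2\int_{\Sigma_r}(3-H)\\
-6\int_{M_r}\big(|\nabla w|^2+(w^2-1)^2\big)+C_ge^{-ar}\int_{\Sigma_r}|w^2-1| .
\end{multline*}
Here $C_g$ may depend on $g$, but not on $r$. Integrating along normal geodesics and using $|w|\le1+|w^2-1|$, we find
\[
\int_{\Sigma_r}|w^2-1|\le C_g\int_{M_r\setminus M_{r-1}}\big(|w^2-1|+|\nabla w|+|w^2-1||\nabla w|\big).
\]
For large $r$, the last two terms in the bound for $\cI_\rho$ therefore add up to at most $C_ge^{(3-2a)r}$, uniformly in $w$. Since $\cF_0(\rho)=\int_{\Sigma_r}(2-R^\Sigma)$, Proposition \ref{prop:G} gives
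\[
-C\le\cG(\rho)\le6V(M_r)+C_ge^{(3-2a)r}.
\]
We let $r\to\infty$.
\end{proof}

\subsection{Appendix: the Model collars}

Let $\fc$ be a conformal class on $X$, and let $h(x)$, $0<x_0\le x\le x_1$, be a smooth family of metrics on $Y$ such that $\fc$ induces $[h(x_1)]$. Put
\[
\kappa=\tfrac12\partial_xh,\qquad k=\tr\kappa,\qquad
\Pi=\frac{12}{x^2}-\frac{2k}x-R_{h(x)}+|\kappa|^2-\frac{k^2}3 .
\]

\begin{lemma}\label{lem:collar}
For every $\vartheta>0$ there is a smooth conformal class $\fc'$ on $X\cup([x_0,x_1]\times Y)$ that contains a metric equal to $dx^2+h(x)$ for $x\le x_1-\vartheta$, and satisfies
\begin{align}
\cF(1/x_0;\fc',h(x_0))&\le\cF(1/x_1;\fc,h(x_1))+\vartheta+\frac1{24}\iint\Pi^2,\label{eq:collarF}\\
\cG(1/x_0;\fc',h(x_0))&\le\cG(1/x_1;\fc,h(x_1))+\vartheta+C\iint\Big(\frac{|\kappa|^2}{x^2}+|\kappa|^4+|\Ric_{h(x)}|^2\Big).\label{eq:collarG}
\end{align}
The integrals are taken over the collar with respect to $dv_{h(x)}dx$, and $C$ is an absolute constant.
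\end{lemma}

\begin{proof}
The metric $dx^2+h(x)$ has scalar curvature $R_{h(x)}-2\partial_xk-k^2-|\kappa|^2$. On any slab $U$ carrying such a metric, integration by parts gives
\begin{equation}\label{eq:ADM}
-\int_U\overline R\omega^2-2\int_{\partial U}\overline H\omega^2=-\int_U\Big(\big(R_{h(x)}+k^2-|\kappa|^2\big)\omega^2+4k\,\omega\,\partial_x\omega\Big).
\end{equation}
Attach the collar to $(X,\gbar)$ using Fermi coordinates in $X$. Near the seam, the glued metric has the form $dx^2+h(x)$ with $h$ continuous and piecewise smooth in $x$. We define $\cI$ there by the right side of \eqref{eq:ADM}.

Mollify $h$ in the variable $x$ near the seam. The coefficients in \eqref{eq:ADM} stay bounded and converge almost everywhere. Since $H^1\subset L^4$, the functionals converge uniformly on bounded subsets of $H^1$. They are also uniformly coercive, so their suprema converge. It is therefore enough to prove the inequalities for the glued metric, with $\vartheta=0$.

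For that metric, $\cI_{1/x_0}(\omega)$ is the sum of $\cI_{1/x_1}(\omega|_X)$ and a collar term. The collar term includes
\[
\frac6{x_0}\int_{x=x_0}\omega^2-\frac6{x_1}\int_{x=x_1}\omega^2=\iint\Big(\Big(\frac6{x^2}-\frac{6k}x\Big)\omega^2-\frac{12}x\,\omega\,\partial_x\omega\Big).
\]
By \eqref{eq:ADM}, its full integrand is
\[
-6\Big(\partial_x\omega+\frac\omega x+\frac{k\omega}3\Big)^2-6|\nabla_{h(x)}\omega|^2+\Pi\omega^2-6\omega^4\ \le\ \frac{\Pi^2}{24}.
\]
This proves \eqref{eq:collarF}. To obtain \eqref{eq:collarG}, compare the expansion
\[
\frac{\Pi^2}{24}=\frac6{x^4}-\frac{2k}{x^3}-\frac{R_{h(x)}}{x^2}+O\Big(\frac{|\kappa|^2}{x^2}+|\kappa|^4+R_{h(x)}^2\Big)
\]
with the identity
\[
-\frac d{dx}\cF_0(1/x;h(x))=\int_Y\Big(\frac6{x^4}-\frac{2k}{x^3}-\frac{R_{h(x)}}{x^2}+\frac{kR_{h(x)}-2\la\Ric_{h(x)},\kappa\ra}x\Big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sharp}
\begin{enumerate}
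\item For every smooth $h$, every $X$ and all large $\rho$, there is a metric satisfying the hypotheses of Theorem \ref{thm:2} whose volume differs from the right side of \eqref{eq:main} by an amount bounded independently of $\rho$.
\item If $0<\alpha<1/2$ and $\Lambda$ is large, the conclusion of Theorem \ref{thm:2} fails for the flat three-torus $(Y,\hat h)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply \eqref{eq:collarG} to the constant family $h(x)=h$ on $[1/\rho,1]$. This gives conformal classes for which $\cG(\rho)$ is bounded above. By Proposition \ref{prop:G} it is also bounded below, so $\cF(\rho)>0$ for large $\rho$. We take the metric of Lemma \ref{lem:action}.

(2) Let $Y=(\bR/2\pi\mathbb Z)^3$ and $X=D^2\times T^2$, with a fixed conformal class inducing $[\hat h]$. Choose a smooth function $p:[0,\infty)\to[0,1]$ with $p=1$ on $[0,3]$, $p=0$ on $[6,\infty)$ and $|p'|\le2/3$. Then
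\[
c:=\int_0^\infty\frac{1-p^2-(p')^2}{t^2}\,dt\ \ge\ \frac16-\frac2{27}>0 .
\]
For a large integer $n$, and $x=t+1/\rho$ with $0\le t\le1$, set
\[
h(x)=e^{2F}dy_1^2+e^{-2F}dy_2^2+dy_3^2,\qquad F=n^{-1-\alpha}p(nt)\cos ny_3 .
\]
The boundary metrics at $t=0$ do not depend on $\rho$, and they are bounded in $\mathcal C^{1,\alpha}$ uniformly in $n$. Here $k=0$, $R_{h(x)}=-2(\partial_3F)^2$ and $\Pi=12/x^2+2|dF|^2$. Using $\rho=\int_0^\infty(t+1/\rho)^{-2}dt$, we deduce from \eqref{eq:collarF} that
\[
\cG(\rho)\le C-(2\pi)^3n^{-2\alpha}\int_0^\infty\frac{1-p(nt)^2-p'(nt)^2}{(t+1/\rho)^2}\,dt ,
\]
with $C$ independent of $n$ and of $\rho\ge1$. As $\rho\to\infty$, the right side tends to $C-(2\pi)^3c\,n^{1-2\alpha}$, which is unbounded below in $n$. For fixed $n$ and large $\rho$ we have $\cF(\rho)>0$, as in (1). The metrics of Lemma \ref{lem:action} then show that no single constant works in \eqref{eq:main}.
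\end{proof}

\section{The Einstein case}\label{sec:einstein}

We first identify $\RV$ with the classical renormalized volume. Let $g$ be as in Theorem \ref{thm:3}, and let $h\in\cH$ be a smooth representative of its conformal infinity. The geodesic defining function $x$ of $h$ gives, near the boundary \cite{FG,Graham},
\[
g=x^{-2}\big(dx^2+h-x^2\mathsf P+x^3h_{(3)}+O(x^4)\big),\qquad\tr_h\mathsf P=R_h/4,\qquad\tr_hh_{(3)}=0 ,
\]
where $\mathsf P$ is the Schouten tensor of $h$. For small $x_0$, the set $K=\{x\ge x_0\}$ is an essential subset, the metric is ALH of order $2$, and $h$ is a metric at infinity.

\begin{lemma}\label{lem:RV}
As $\eps\to0$,
\[
\Vol\{x\ge\eps\}=\frac{\Vol(Y,h)}{3\eps^3}-\frac1{8\eps}\int_YR_h\,dv_h+\RV+o(1).
\]
\end{lemma}

\begin{proof}
On $\Sigma=\{x=\eps\}$, the expansion of $g$ gives
\[
dA=\eps^{-3}\Big(1-\frac{\eps^2R_h}8+O(\eps^4)\Big)dv_h,\qquad H=3+\frac{\eps^2R_h}4+O(\eps^4),\qquad R^\Sigma=\eps^2R_h+O(\eps^4).
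\]
So the boundary integral in \eqref{eq:V} equals $-\frac13\eps^{-3}\Vol(Y,h)+\frac18\eps^{-1}\int R_h\,dv_h+O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Anderson's Gauss--Bonnet formula \cite{Anderson} states that the constant term in Lemma \ref{lem:RV} satisfies
\[
\int_X|\mathcal W|^2\,dv_g=8\pi^2\chi(X)-6\RV ,
\]
where $|\mathcal W|$ is the norm of $\mathcal W$ as an operator on two-forms. Theorem \ref{thm:1} bounds $\RV$ from below.
\end{proof}

\rq In particular, the Euler characteristics of all conformally compact Einstein spin four-manifolds with a smooth conformal infinity represented in $\cH$ have a common lower bound.

\end{document}
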